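\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\thT}{\mathbb{T}}
\newcommand{\thO}{\mathbb{O}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Top}{\mathfrak{Top}}
\newcommand{\BTop}{\mathfrak{BTop}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\List}{\mathop{\mathsf{List}}}
\newcommand{\pto}{\rightharpoonup}

\begin{document}

\title{Bounded quotients and change of base\\ for classifying toposes}
\author{Claude}
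\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Vickers showed that an extension $\thT_0\subset\thT_1$ of contexts for arithmetic universes
  determines a bundle of generalized spaces.
  Over a model $M$ of $\thT_0$ in an elementary topos $\cS$ with natural numbers object
  lies a classifying topos $\cS[\thT_1/M]$,
  and these classifiers transform by pseudopullback along arbitrary geometric morphisms.
  His proof follows the construction of the classifier step by step.

  We give a short proof that uses only its universal property.
  In any topos over $\cS$, any finitely many objects lie in a full subcategory
  that is a bounded $\cS$-topos.
  It follows that a classifier for models in bounded $\cS$-toposes
  also classifies models in all $\cS$-toposes, and change of base is then formal.
  We obtain the whole theorem, including its fibrational form for strict models.

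  Maths Subject Classification 18B25; 18C30; 18D30; 03G30

  Keywords: geometric theory, sketch, bounded geometric morphism, hyperconnected quotient
\end{abstract}

\section{Introduction}\label{sec:Intro}

A classifying topos lets us regard the models of a geometric theory as the points of a space.
That space is relative to a base topos $\cS$, being a bounded geometric morphism into $\cS$.
Many theories, however, make no real reference to the base.
The prime filters of a distributive lattice $L$, for instance,
are described in the same words whichever topos $L$ lives in,
and one expects that taking an inverse image of $L$ will have the effect of pulling back its spectrum.

Vickers~\cite{Vic17} proved a general theorem of this kind.
His theories are the \emph{contexts} of~\cite{Vic19},
finite sketches for the structure of an arithmetic universe:
finite limits, finite colimits and list objects.
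To interpret them we need a natural numbers object (nno), so throughout this paper
\emph{``topos'' means elementary topos with nno.}

Given an extension of contexts $\thT_0\subset\thT_1$ and a model $M$ of $\thT_0$ in $\cS$,
there is a theory $\thT_1/M$ of those models of $\thT_1$ that lie over $M$.
The theorem~\cite[Theorem~29]{Vic17} says that, for every geometric morphism $f\colon\cS'\to\cS$,
\[
  \cS'[\thT_1/f^\ast M] \;\simeq\; \cS'\times_{\cS}\cS[\thT_1/M]\text{.}
\]
Its fibrational form is called \emph{local representability}~\cite[Theorem~31]{Vic17}.
These bundles are the starting point for the work of Hazratpour and Vickers~\cite{HV20}
on fibrations of toposes.

There is an obvious attempt at a proof.
Given $r\colon\cF\to\cS'$, a morphism over $\cS'$ from $\cF$ to the pseudopullback
is a morphism over $\cS$ from $\cF$ to $\cS[\thT_1/M]$,
and this ought to be a model of $\thT_1$ over $r^\ast f^\ast M$.
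The gap is that $\cS[\thT_1/M]$ is defined by a universal property among \emph{bounded} $\cS$-toposes,
and $fr$ need not be bounded even when $r$ is.

The proof in~\cite{Vic17} instead looks inside the classifier.
By induction on the extension it reduces to adjoining a torsor and inverting a morphism.
It shows that classifiers for successive steps compose,
using an arrow topos for the non-invertible 2-cells and repeatedly adjusting models to keep them strict.
It then pulls back each step, by Diaconescu's theorem in one case and by local operators in the other.
The universal property for unbounded $\cS$-toposes is deduced afterwards~\cite[Proposition~30]{Vic17}.

We shall close the gap directly.
A model in $\cF$ involves only finitely many objects,
and any finitely many objects lie in a \emph{bounded quotient} of $\cF$
(Lemma~\ref{lem:quotient}), where the universal property is available.
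The same observation deals with 2-cells.
None of the steps in the previous paragraph is then needed,
and we never have to know how the classifier was built.

The ingredients are classical.
Lemma~\ref{lem:quotient} adapts the construction of the hyperconnected--localic factorization
(\cite{Joh81}, \cite[A4.6]{Elephant}), which is its case $n=0$.
The use of finite powers of an object to generate a topos is familiar from the fact
that Grothendieck toposes are localic over the object classifier~\cite{JT84},
and hyperconnected quotients in general are studied in~\cite{Ros82,Hor23}.
The formal passage from an unrestricted universal property to stability under pseudopullback
is the one used for diagram toposes by Diaconescu~\cite{Dia75}.
Our contribution is to use bounded quotients to obtain that unrestricted universal property,
an argument we have not seen elsewhere.

Besides elementary facts about toposes and fibrations, we quote two theorems from~\cite{Elephant}:
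classifiers exist over a fixed base, and bounded morphisms have bounded pseudopullbacks.
Both are already quoted in~\cite{Vic17} in order to state the theorem,
and here they serve only to supply the toposes that it compares.

Section~\ref{sec:Models} defines $\thT_1/M$ and checks that it has a classifier.
The main argument occupies Sections~\ref{sec:Quot} and~\ref{sec:Base},
and Section~\ref{sec:LocRep} puts the result in fibrational form.

\subsection{Sketches and contexts}\label{sec:Sketches}

We recall what we need from~\cite{Vic19}.
A (finite) \emph{sketch} consists of a finite reflexive graph of nodes and edges,
finitely many \emph{commutativities} (triangles of edges), and finitely many \emph{universals}.
A universal declares that a node is terminal or initial,
that a square made of two commutativities is a pullback or pushout,
or that a diagram $1\to L\leftarrow A\times L$ is a list object on $A$.
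In the last case $1$ and $A\times L$ are nodes governed by terminal and pullback universals.

A \emph{model} $N$ in a topos has an object $N_a$, a \emph{carrier}, for each node $a$
and a morphism $N_u$ for each edge $u$,
such that identities, commutativities and universals are respected.
A \emph{homomorphism} is a family of morphisms between carriers that commutes with the edges.

Once the equations hold, each universal says that a \emph{comparison morphism} is invertible.
For the five kinds these have the forms
\begin{equation}\label{eq:comparison}
  \begin{gathered}
    N_d\to 1\text{,}\qquad 0\to N_d\text{,}\qquad
    N_d\to N_a\times_{N_c}N_b\text{,}\\
    N_a+_{N_c}N_b\to N_d\text{,}\qquad
    \List(N_A)\to N_L\text{.}
  \end{gathered}
\end{equation}
The last is defined by recursion, once the terminal and pullback universals hold.
Toposes have list objects, and inverse image functors preserve them~\cite{JW78}.
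Hence an inverse image functor $g^\ast$ preserves comparison morphisms,
and applying it to a model $N$ gives a model $g^\ast N$.

An \emph{extension} $\thT_0\subset\thT_1$ is a finite sequence of steps, each adjoining
a primitive node, an edge, a commutativity,
or a universal construction on existing data whose resulting nodes and edges are fresh.
We write $NU$ for the $\thT_0$-reduct of a $\thT_1$-model $N$.
A \emph{context} is an extension of the empty sketch.
Toposes come with chosen finite limits, finite colimits and list objects,
and a model is \emph{strict} if it uses those choices.

The next result, with its proof, is due to Vickers~\cite[Proposition~1]{Vic17}.
We need it only to translate our conclusions into his language of strict models.

\begin{proposition}\label{prop:strict}
  Let $\thT_0\subset\thT_1$ be an extension, $N$ a model of $\thT_1$,
  and $\theta\colon NU\cong K$ an isomorphism with $K$ strict.
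  There is a unique pair of a strict model $N'$ with $N'U=K$ and an isomorphism
  $\phi\colon N\cong N'$ that extends $\theta$ and is the identity on the adjoined primitive nodes.
\end{proposition}
\begin{proof}
  Take the steps in order.
  At a primitive node the statement prescribes $N'$ and $\phi$.
  At an edge $u\colon a\to b$ we must put $N'_u=\phi_b N_u\phi_a^{-1}$.
  A commutativity holds in $N'$ because it holds in $N$.
  At a universal, $N'$ must use the chosen construction.
  Since $N$ has an instance of the same construction on isomorphic data,
  the universal property extends $\phi$ uniquely.
\end{proof}

In particular, if $M$ is a model of a context then $g^\ast M$ has a canonical strict isomorph,
which we write $g^\sharp M$.%
\footnote{In~\cite{Vic17} the notation $g^\ast M$ is used for our $g^\sharp M$.
  Note also that we compose in applicational order.}

\section{Indexed categories of relative models}\label{sec:Models}

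Let $\Top$ be the 2-category of toposes, geometric morphisms,
and all natural transformations between inverse image functors.
We identify a geometric morphism with its inverse image functor.
An \emph{$\cS$-topos} is a pair $(\cF,q)$ with $q\colon\cF\to\cS$.
These are the objects of a 2-category $\Top/\cS$,
in which a 1-cell $(\cF,q)\to(\cE,p)$ is a morphism $g\colon\cF\to\cE$
with an isomorphism $\gamma\colon g^\ast p^\ast\cong q^\ast$,
and the 2-cells are those compatible with the $\gamma$s.
We often omit $q$ and $\gamma$ from the notation.

An object $Z$ is a \emph{subquotient} of $A$ if it is a quotient of a subobject of $A$,
in other words if there is a surjective partial map $A\pto Z$.
An $\cS$-topos $(\cE,p)$ is \emph{bounded} if it has an object $D$, a \emph{bound},
such that every object is a subquotient of some $p^\ast I\times D$.
The bounded $\cS$-toposes form a full sub-2-category $\BTop/\cS$.

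From now on we fix an extension of contexts $\thT_0\subset\thT_1$.

\begin{definition}\label{def:relative}
  Let $M$ be a model of $\thT_0$ in $\cS$, and $(\cF,q)$ any $\cS$-topos.
  The category $(\thT_1/M)(\cF,q)$ has as objects the pairs $(N,\theta)$,
  where $N$ is a model of $\thT_1$ in $\cF$ and $\theta\colon NU\cong q^\ast M$.
  A morphism $(N,\theta)\to(N',\theta')$ is a homomorphism $\phi\colon N\to N'$
  with $\theta'\circ\phi U=\theta$.
\end{definition}

This is an indexed category over $\Top/\cS$.
A 1-cell acts by $g^\ast(N,\theta)=(g^\ast N,\gamma_M\circ g^\ast\theta)$,
and a 2-cell acts by its components at the carriers.
An isomorphism $M\cong M'$ induces an isomorphism $\thT_1/M\cong\thT_1/M'$.
For $f\colon\cS'\to\cS$ and $r\colon\cF\to\cS'$ the definition gives an equality,
compatible with reindexing,
\begin{equation}\label{eq:tautology}
  (\thT_1/f^\ast M)(\cF,r)=(\thT_1/M)(\cF,fr)\text{.}
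\end{equation}

\begin{definition}\label{def:classifier}
  A \emph{classifier} for $\thT_1/M$ is a bounded $\cS$-topos $(\cE,p)$
  with an object $G$ of $(\thT_1/M)(\cE,p)$ such that the functor
  \[
    \Phi_{\cF}\colon\Top/\cS(\cF,\cE)\to(\thT_1/M)(\cF)\text{,}\qquad g\mapsto g^\ast G\text{,}
  \]
  is an equivalence for every \emph{bounded} $\cS$-topos $\cF$.
  It is unique up to equivalence, and we write $\cS[\thT_1/M]$ for $\cE$.
\end{definition}

\begin{remark}\label{rem:strict}
  Call $(N,\theta)$ \emph{strict} if $N$ is strict, $NU=q^\sharp M$,
  and $\theta$ is the canonical isomorphism $q^\sharp M\cong q^\ast M$.
  By Proposition~\ref{prop:strict}, every object has a canonical strict isomorph.
  The theory called $\thT_1/M$ in~\cite{Vic17} consists of the full subcategories of strict objects,
  reindexed by applying $g^\ast$ and taking that isomorph.
  It is therefore equivalent to ours as an indexed category, and has the same classifiers.
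\end{remark}

For existence we use~\cite[B4.2]{Elephant}, whose terms are as follows.
A \emph{theory} is an indexed category over $\BTop/\cS$,
and $\thO$ is the theory with $\thO(\cF)=\cF$.
A \emph{geometric construct} on a theory is an indexed functor from it to $\thO$.
A theory is \emph{geometric} if it is obtained from some finite power $\thO^n$
by finitely many steps of two kinds:
equipping the models with a morphism between the values of two geometric constructs,
to be respected by homomorphisms;
and restricting to the models at which a given morphism of geometric constructs is invertible.
Then~\cite[Theorem~B4.2.9]{Elephant} states that every geometric theory is representable on $\BTop/\cS$.

\begin{proposition}\label{prop:exists}
  $\thT_1/M$ has a classifier.
\end{proposition}
\begin{proof}
  We check that its restriction to $\BTop/\cS$ is geometric.
  Start from $\thO^n$, with one factor $N_a$ for each node of $\thT_1$.
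  The $N_a$ and the constant objects $q^\ast I$ are geometric constructs,
  and geometric constructs are closed under finite limits, finite colimits and $\List$,
  because inverse image functors preserve these.

  Adjoin a morphism $N_u$ for each edge of $\thT_1$,
  and a morphism $\theta_a\colon N_a\to q^\ast M_a$ for each node of $\thT_0$.
  Next impose the equations for identity edges, for commutativities,
  and for $\theta$ to be a homomorphism, in each case by inverting the inclusion of an equalizer.
  Finally invert the $\theta_a$ and the comparison morphisms~\eqref{eq:comparison},
  taking those for lists last.
  The result is $\thT_1/M$.
\end{proof}

\section{Bounded quotients}\label{sec:Quot}

In this section $(\cF,q)$ is an arbitrary $\cS$-topos.
Suppose that $\cF_0$ is a full subcategory of $\cF$ closed under finite limits,
and that an inverse image functor $g^\ast\colon\cE\to\cF$ takes its values in $\cF_0$.
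Then, as a functor to $\cF_0$, it is still left exact and still has a right adjoint,
namely the restriction of $g_\ast$.
So if $\cF_0$ is a topos we get a geometric morphism $g_0\colon\cF_0\to\cE$.

\begin{definition}
  A \emph{bounded quotient} of $(\cF,q)$ is a full subcategory $\cF_0$ such that
  \begin{enumerate}
  \item
    $\cF_0$ contains every $q^\ast I$ and is closed under finite limits and subquotients;
  \item
    $\cF_0$ is a topos, and its inclusion is the inverse image functor of a geometric morphism
    $h\colon\cF\to\cF_0$;
  \item
    $q_0\colon\cF_0\to\cS$ is bounded.
  \end{enumerate}
\end{definition}

Note that $q=q_0h$, so $h$ is a 1-cell of $\Top/\cS$.

\begin{lemma}\label{lem:quotient}
  Any objects $X_1,\ldots,X_n$ of $\cF$ lie in a bounded quotient.
\end{lemma}
\begin{proof}
  Put $B=\List(X_1+\cdots+X_n)$,
  and let $\cF_0$ consist of the subquotients of the objects $q^\ast I\times B$ for $I$ in $\cS$.
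  Singleton lists embed each $X_i$ in $B\cong q^\ast 1\times B$, so $X_i$ is in $\cF_0$.

  (1)
  The empty list embeds $q^\ast I$ in $q^\ast I\times B$,
  so $\cF_0$ contains every $q^\ast I$, and in particular $1$.
  It is closed under subquotients because surjective partial maps compose.
  The nno of $\cF$ is $q^\ast\Nat$,
  and a pair of lists is determined by the length of the first and the concatenation of the two.
  Thus $B\times B$ embeds in $q^\ast\Nat\times B$, and we have a monomorphism
  \[
    (q^\ast I\times B)\times(q^\ast I'\times B)\rightarrowtail q^\ast(I\times I'\times\Nat)\times B\text{.}
  \]
  A product of subquotients is a subquotient of the product,
  so $\cF_0$ is closed under binary products.
  It is closed under equalizers because they are subobjects.

  (2)
  We construct a right adjoint $R$ to the inclusion.
  For $Y$ in $\cF$, let $\widetilde{Y}$ be its partial map classifier~\cite[A2.4]{Elephant}
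  and put $J=q_\ast(\widetilde{Y}^B)$.
  Partial maps $q^\ast I\times B\pto Y$ correspond, naturally in $I$, to morphisms $u\colon I\to J$.
  Hence each has the form $e\circ(q^\ast u\times B)$, where
  \[
    e\colon q^\ast J\times B\pto Y
  \]
  corresponds to the identity of $J$.
  Let $RY\rightarrowtail Y$ be the image of $e$; then $RY$ is in $\cF_0$.

  Now take any $v\colon Z\to Y$ with $Z$ in $\cF_0$,
  and a surjective partial map $s\colon q^\ast I\times B\pto Z$.
  The image of $v$ equals that of $vs$, which is contained in $RY$ because $vs$ factors through $e$.
  So $v$ factors, necessarily uniquely, through $RY\rightarrowtail Y$, as required.

  Thus $\cF_0$ is coreflective with left exact inclusion.
  It is therefore equivalent to the category of coalgebras for a left exact comonad on $\cF$,
  and such a category is an elementary topos~\cite[A4.2.1]{Elephant}.
  It has the nno $q_0^\ast\Nat$.

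  (3)
  For $Z$ in $\cF_0$, a span $q^\ast I\times B\leftarrowtail Z'\twoheadrightarrow Z$
  lies in $\cF_0$, and the inclusion, being faithful, reflects monomorphisms and epimorphisms.
  Hence $B$ is a bound for $q_0$.
\end{proof}

\begin{lemma}\label{lem:factor}
  Let $(\cE,p)$ be bounded, and let $g,g'\colon\cF\to\cE$ be 1-cells of $\Top/\cS$.
  Then there is a bounded quotient $h\colon\cF\to\cF_0$ through which both factor over $\cS$.
\end{lemma}
\begin{proof}
  Let $D$ be a bound for $p$, and choose $\cF_0$ to contain $g^\ast D$ and $g'^\ast D$.
  Each object $A$ of $\cE$ is a subquotient of some $p^\ast I\times D$.
  Hence $g^\ast A$ is a subquotient of $q^\ast I\times g^\ast D$, and lies in $\cF_0$.
  So $g=g_0h$, and by fullness the isomorphism $g^\ast p^\ast\cong q^\ast$
  makes $g_0$ a 1-cell over $\cS$.
  The same applies to $g'$.
\end{proof}

\section{Context extensions as bundles}\label{sec:Bundles}

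\subsection{Change of base}\label{sec:Base}

We first remove the word ``bounded'' from the test toposes in Definition~\ref{def:classifier}.

\begin{proposition}\label{prop:unbounded}
  Let $(\cE,p,G)$ be a classifier for $\thT_1/M$.
  Then $\Phi_{\cF}$ is an equivalence for every $\cS$-topos $\cF$.
\end{proposition}
\begin{proof}
  Each bounded quotient $h\colon\cF\to\cF_0$ gives a commutative square
  \[
    \xymatrix@C=1.6cm{
      {\Top/\cS(\cF_0,\cE)} \ar[r]^{\Phi_{\cF_0}} \ar[d]_{-\circ h}
      & {(\thT_1/M)(\cF_0)} \ar[d]^{h^\ast}
      \\
      {\Top/\cS(\cF,\cE)} \ar[r]_{\Phi_{\cF}}
      & {(\thT_1/M)(\cF)}
    }
  \]
  The top is an equivalence because $\cF_0$ is bounded.
  The two sides are full and faithful:
  in each case a morphism is a family of arrows between objects of $\cF_0$, subject to equations,
  and $\cF_0$ is full in $\cF$.

  Given $g,g'\colon\cF\to\cE$, choose $\cF_0$ by Lemma~\ref{lem:factor}
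  so that both come from the top left corner.
  Since the other three functors are full and faithful,
  $\Phi_{\cF}$ is a bijection from the 2-cells $g\to g'$ to the morphisms $g^\ast G\to g'^\ast G$.

  Given $(N,\theta)$ in $(\thT_1/M)(\cF)$,
  choose $\cF_0$ by Lemma~\ref{lem:quotient} to contain the finitely many carriers of $N$.
  By fullness it contains the morphisms $N_u$ and $\theta_a$.
  Moreover $N$ is a model in $\cF_0$, because $h^\ast$ preserves the comparison
  morphisms~\eqref{eq:comparison} and reflects equations and invertibility.
  Thus $(N,\theta)$ comes from the top right corner, where it is isomorphic to some $g_0^\ast G$,
  and so $(N,\theta)\cong\Phi_{\cF}(g_0h)$.
\end{proof}

Pseudopullbacks are meant in the bicategorical sense,
with a universal property given by equivalences of hom-categories.
By~\cite[B3.3.6]{Elephant}, a bounded geometric morphism has a pseudopullback in $\Top$
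along any geometric morphism, and this is again bounded.

\begin{theorem}[Vickers]\label{thm:pullback}
  Let $M$ be a model of $\thT_0$ in $\cS$, let $(\cE,p,G)$ be a classifier for $\thT_1/M$,
  and let $f\colon\cS'\to\cS$ be any geometric morphism.
  If
  \[
    \xymatrix{
      {\cE'} \ar[r]^{\overline{f}} \ar[d]_{p'} \ar@{}[dr]|{\cong}
      & {\cE} \ar[d]^{p}
      \\
      {\cS'} \ar[r]_{f}
      & {\cS}
    }
  \]
  is a pseudopullback in $\Top$,
  then $(\cE',p',\overline{f}^\ast G)$ is a classifier for $\thT_1/f^\ast M$.
\end{theorem}
\begin{proof}
  The morphism $p'$ is bounded.
  The square makes $\overline{f}$ a 1-cell $(\cE',fp')\to(\cE,p)$ over $\cS$,
  so by~\eqref{eq:tautology} $\overline{f}^\ast G$ is an object of $(\thT_1/f^\ast M)(\cE',p')$.
  For any $r\colon\cF\to\cS'$ we have
  \begin{align*}
    \Top/\cS'\bigl((\cF,r),(\cE',p')\bigr)
      &\simeq \Top/\cS\bigl((\cF,fr),(\cE,p)\bigr) && \text{(pseudopullback)}\\
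      &\simeq (\thT_1/M)(\cF,fr) && \text{(Proposition~\ref{prop:unbounded})}\\
      &= (\thT_1/f^\ast M)(\cF,r) && \text{(equation~\eqref{eq:tautology}).}
  \end{align*}
  The composite is $k\mapsto\overline{f}k\mapsto k^\ast\overline{f}^\ast G$,
  which is the functor of Definition~\ref{def:classifier}.
\end{proof}

Since $f^\sharp M\cong f^\ast M$, Remark~\ref{rem:strict} turns this into the statement
for strict models in~\cite[Theorem~29]{Vic17}.

\subsection{Local representability}\label{sec:LocRep}

It remains to unwind the fibrational formulation.
This involves three 2-categories, called
$\Top_{\cong}\text{-}\thT_0$, $\mathfrak{GTop}\text{-}(\thT_0\subset\thT_0)$ and
$\mathfrak{GTop}\text{-}U$ in~\cite{Vic17}, and here $\fB$, $\fC$ and $\fD$.
\begin{itemize}
\item
  A 0-cell of $\fB$ is a pair $(\cS,M)$, with $M$ a strict model of $\thT_0$ in $\cS$.
  A 1-cell $(\cS',M')\to(\cS,M)$ is a pair $(f,\mu)$,
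  with $f\colon\cS'\to\cS$ and $\mu\colon M'\cong f^\ast M$.
  The 2-cells are the natural isomorphisms compatible with the $\mu$s.
\item
  A 0-cell $(p,M)$ of $\fC$ has in addition a bounded $p\colon\cE\to\cS$.
  A 1-cell $c\colon(p',M')\to(p,M)$ has in addition $\overline{f}\colon\cE'\to\cE$
  and $\sigma\colon p\overline{f}\cong fp'$.
  A 2-cell has in addition a natural transformation between the $\overline{f}$s,
  not necessarily invertible, compatible with the $\sigma$s.
\item
  The categories $(\thT_1/M)(\cE,p)$ are indexed over $\fC$,
  with $c^\ast$ given by $\overline{f}^\ast$ followed by~\eqref{eq:tautology} and transport along $\mu$.
  Then $\fD$ is the Grothendieck construction, restricted to strict objects.
  Its 0-cells are triples $(p,M,N)$ with $N$ strict in $(\thT_1/M)(\cE,p)$,
  its 1-cells are pairs $(c,\nu\colon N'\to c^\ast N)$,
  and its 2-cells are those of $\fC$ compatible with the $\nu$s.
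\end{itemize}
In~\cite{Vic17} the codomains of $\mu$ and $\nu$ are replaced by their strict isomorphs.
Composing with the canonical isomorphisms identifies the two descriptions.

The forgetful 2-functors
\[
  \xymatrix{ {\fD^{co}} \ar[r]^{P} & {\fC^{co}} \ar[r]^{Q} & {\fB^{co}} }
\]
are fibrations of bicategories in the sense of~\cite[Section~3]{Buc14}.
There a 1-cell is \emph{cartesian} when composition with it and with its image
gives a pseudopullback of hom-categories, for every test object.
For $P$, as for any such Grothendieck construction, $(c,\nu)$ is cartesian if $\nu$ is invertible.
For $Q$, a 1-cell $c$ is cartesian if its square is a pseudopullback,
the required lifting property being an instance of the universal property of that square.
The 2-cells of $\fB$, which are invertible, lift by keeping $\overline{f}$ and adjusting $\sigma$.

The fibre of $\fC$ over $w=(\cS,M)$ is $\BTop/\cS$,
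and the restriction $P_w$ of $P$ to it is the Grothendieck construction for the strict part of $\thT_1/M$.
So, by Remark~\ref{rem:strict}, a \emph{representing object} for $P_w$
is a 0-cell $(p,M,G)$ of $\fD$ for which $(\cE,p,G)$ is a classifier.

\begin{definition}[{\cite[Definition~18]{Vic17}}]
  To say that $P$ is \emph{locally representable} over $Q$ means that
  \begin{enumerate}
  \item
    every $P_w$ has a representing object, and
  \item
    whenever $x$ represents $P_w$ and $y\to x$ is $QP$-cartesian over a 1-cell $w'\to w$,
    the object $y$ represents $P_{w'}$.
  \end{enumerate}
\end{definition}

\begin{theorem}[Vickers]\label{thm:locrep}
  $P$ is locally representable over $Q$.
\end{theorem}
\begin{proof}
  Condition (1) is Proposition~\ref{prop:exists}, with $G$ replaced by its strict isomorph.

  For (2), let $x=(p,M,G)$, and let the 1-cell be $(f,\mu)\colon(\cS',M')\to(\cS,M)$.
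  The pseudopullback of $p$ along $f$ gives a $Q$-cartesian 1-cell $c\colon(p',M')\to(p,M)$ over it.
  Take $\nu\colon G'\cong c^\ast G$ with $G'$ strict, and put $x'=(p',M',G')$.
  By Theorem~\ref{thm:pullback}, transported along $\mu$, the object $x'$ represents $P_{w'}$.

  Now $(c,\nu)\colon x'\to x$ is $P$-cartesian over the $Q$-cartesian $c$.
  Pasting the two pseudopullbacks of hom-categories shows that it is $QP$-cartesian.
  Cartesian lifts are unique up to equivalence in the fibre,
  so $y$ is equivalent to $x'$ over $w'$ and also represents $P_{w'}$.
\end{proof}

\section{Conclusion}\label{sec:Conc}

The only obstacle to a formal proof of change of base was the restriction to bounded toposes
in the definition of a classifier.
The restriction is harmless because any model, and any pair of morphisms into a bounded topos,
is already present in a bounded quotient.

The hypothesis that $\thT_0\subset\thT_1$ is an extension of contexts was used only to obtain strict models.
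With fibres taken up to isomorphism, as in Definition~\ref{def:relative},
the proofs of Propositions~\ref{prop:exists} and~\ref{prop:unbounded} and Theorem~\ref{thm:pullback}
apply to any homomorphism of finite sketches, reading $NU$ as restriction along it.

On the other hand, Lemma~\ref{lem:quotient} uses direct images, exponentials and partial map classifiers.
The argument therefore belongs to topos theory,
and does not as it stands allow an arithmetic universe to serve as the base.

\end{document}
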